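\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Optimal bounds for exponential approximation]{Optimal bounds for exponential approximation by exchangeable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal exponents and constants in the Fulman--Ross bound for exponential approximation by exchangeable pairs. We also prove a weighted bound that is linear in its error terms, and we find the optimal exponents for every gamma distribution. For a Haar distributed matrix $U$ in $U(n,\mathbb{C})$, we show that the Kolmogorov distance from $|\Tr(U)|^2$ to the exponential distribution is asymptotic to $2^{-1/4}\pi^{-1/2}e^{7/4}\,n^{-3/4}/(n+1)!$.
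\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The aim of this paper is to bring the two main theorems of Fulman and Ross \cite{FR} to their optimal form. The first is a general bound for exponential approximation by Stein's method of exchangeable pairs, and the second concerns the trace of a random unitary matrix. Both are stated for the Kolmogorov distance
\[ d_K(W,Z)=\sup_{t\in\mathbb{R}}|\pp(W\le t)-\pp(Z\le t)|. \]

In all of our general results, $W\ge0$ has finite second moment, $(W,W')$ is an exchangeable pair, and $D=W'-W$ satisfies
\begin{equation}\label{lin}
\ee[D|\cF]=-a(W-r)+R
\end{equation}
for some $a,r>0$ and some sigma-field $\cF\supseteq\sigma(W)$. The random variable $Z$ has the gamma density $x^{r-1}e^{-x}/\Gamma(r)$, so that it is exponential with mean one when $r=1$. We put
\[ T=\frac{\ee[D^2|\cF]}{2a},\qquad \eps_1=\frac{\ee|R|}{a},\qquad \eps_2=\ee|W-T|,\qquad \eps_3=\frac{\ee|D|^3}{a}. \]
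Here is our main result.

\begin{theorem}\label{main}
If $r=1$, then
\[ d_K(W,Z)\le \eps_1+\eps_2^{1/2}+\left(\tfrac29\,\eps_3\right)^{1/3}. \]
The inequality becomes false if any one of the three terms is multiplied by a constant less than one. No exponent can be increased, whatever constants are allowed.
\end{theorem}

For comparison, Theorem 1.1 of \cite{FR} states under the same hypotheses that for every $\delta>0$,
\begin{equation}\label{old}
d_K(W,Z)\le \frac{8\eps_1+8\eps_2+2|\ee W-1|}{\delta}+\left(\frac{5-6/e}{\delta}+\frac3{\delta^2}\right)\eps_3+\frac\delta2 .
\end{equation}
With the best $\delta$ this has order $\eps_1^{1/2}+\eps_2^{1/2}+\eps_3^{1/3}$. Our bound is at most $\eps_1+\eps_2/\delta+\eps_3/\delta^2+\delta/2$, so it implies \eqref{old}, which is trivial for $\delta\ge2$.

Theorem \ref{main} removes the first root and shows that the other two cannot be removed. To get better rates one must therefore change the error terms. The next theorem does this and takes no roots at all.

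\begin{theorem}\label{weighted}
If $r=1$, then for every $\delta>0$,
\[ d_K(W,Z)\le 11\delta+3\eps_1+2\,\ee\left[\frac{|W-T|+a^{-1}D^2\,\ii[D>\delta(1+W)]}{\max\{W,\delta\}}\right]. \]
\end{theorem}

\noindent{\it Remark:} For the pair constructed in \cite{FR}, Theorem \ref{weighted} gives the rate $n^{-1}$ where \eqref{old} gives $n^{-1/2}$. For the spectrum of the Bernoulli--Laplace chain it recovers in a few lines the sharp rate $n^{-1/2}$ of \cite{CFR}, where \eqref{old} gives $n^{-1/6}$. See the remarks ending Sections \ref{sharp} and \ref{rmt}.

The same method determines the optimal exponents for every shape parameter, and in particular for every chi-squared distribution.

\begin{theorem}\label{gamma}
For every $r>0$ there is a constant $C_r$ such that
\[ d_K(W,Z)\le C_r\left(\eps_1+\eps_2^{\,r/(r+1)}+\eps_3^{\,\min\{r/(r+2),\,1/2\}}\right). \]
For no $r$ can any of the three exponents be increased.
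\end{theorem}

In Section \ref{rmt} we turn to $W=|\Tr(U)|^2$, with $U$ Haar distributed on $U(n,\mathbb{C})$. Motivated by Johansson's work \cite{J}, Coram and Diaconis \cite{CD} conjectured that $d_K(W,Z)\le cn^{-\delta n}$ for some $c,\delta>0$. The bound in \cite{FR} is $2^{9/4}/\sqrt n$. The conjecture now follows from the total variation estimates of Courteaut, Johansson and Lambert \cite{CJL}, and Irfan \cite{I} recently showed that the total variation distance is asymptotic to an explicit multiple of $n^{-1/4}/(n+1)!$. This is the best upper bound on $d_K(W,Z)$ that we know of. We prove that the Kolmogorov distance is smaller by a factor of order $\sqrt n$, and we find its leading constant. That proof uses the Fourier estimates of \cite{CJL} rather than Stein's method.

We end the introduction with some related work. Chatterjee, Fulman and R\"ollin \cite{CFR} use the unsmoothed Stein equation when $r=1$ and $R=0$. Their bound at a point $t$ carries the factors $t^{-1}$ and $t^{-2}$ and a concentration term that must be estimated separately. Theorem \ref{weighted} starts from the same solution, and it controls small jumps through the regression condition, an idea used in \cite{SS}, \cite{CFR} and \cite{CS}. Kolmogorov bounds without a loss from smoothing are given in \cite{CS} and \cite{SZ} for pairs in which $\ee[D^2|W]$ is nearly constant, which is not the case here. Du \cite{Du} gives an infinitesimal version of \eqref{old}, and \cite{PR} treats exponential approximation by a different coupling. For gamma approximation, D\"obler and Peccati \cite{DP} have an exchangeable pairs bound for smooth test functions. Smoothing it as in \cite{FR} gives $\eps_2^{1/2}$ and $\eps_3^{1/3}$ for $r\ge1$, and Theorem \ref{gamma} improves both exponents for every $r>1$. See \cite{BRSV} for recent Stein factors and smoothing inequalities for the gamma distribution.

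\section{General theorems}\label{general}

In this section we prove the inequalities in Theorems \ref{main}--\ref{gamma}. Their optimality is shown in Section \ref{sharp}. Theorem \ref{main} will follow from a bound with two free parameters.

\begin{theorem}\label{param}
If $r=1$, $0<\theta\le1/2$ and $0<\delta\le\theta+1/2$, then
\[ d_K(W,Z)\le\delta+\eps_1+\frac{1+2\theta}{4\delta}\,\eps_2+\frac{4}{243\,\theta\delta^2}\,\eps_3 . \]
\end{theorem}

We use the Stein operator $\cA f(x)=xf'(x)+(r-x)f(x)$. The usual procedure is to smooth an indicator and then solve for $f$. We construct $f$ directly, and ask only that $\cA f$ lie on the correct side of the indicator. A second saving is that only a one-sided bound on the increments of $f''$ is needed. For $f'$ continuous and piecewise continuously differentiable, put
\[ \omega(f)=\sup_{0\le s\le t}\,[f''(t)-f''(s)], \]
the supremum being over points where $f''$ exists. Norms are supremum norms on $[0,\infty)$. The first lemma is the standard exchangeable pairs identity, symmetrized in the spirit of \cite{FK}.

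\begin{lemma}\label{identity}
Let $f$ be bounded and absolutely continuous on $[0,\infty)$, let $f'$ be a bounded Borel version of its derivative, and put
\[ \tau(x,y)=(y-x)\frac{f'(x)+f'(y)}2-[f(y)-f(x)]. \]
Then
\begin{equation}\label{id}
\ee\cA f(W)=\ee[(W-T)f'(W)]-\frac{\ee[Rf(W)]}{a}+\frac{\ee[D\,\tau(W,W');\,D>0]}{a}.
\end{equation}
If $f'$ is continuous and piecewise continuously differentiable, then
\begin{equation}\label{onesided}
\ee\cA f(W)\le\norm f\eps_1+\norm{f'}\eps_2+\frac{\omega(f)}{16}\,\eps_3 .
\end{equation}
\end{lemma}

\begin{proof}
The function $(y-x)\tau(x,y)$ is symmetric. By exchangeability and \eqref{lin}, the last term of \eqref{id} therefore equals
\begin{align*}
\frac{\ee[D\,\tau(W,W')]}{2a}&=\frac{\ee[D^2f'(W)]}{2a}+\frac{\ee[Df(W)]}{a}\\
&=\ee[Tf'(W)]+\ee[(r-W+R/a)f(W)].
\end{align*}
This proves \eqref{id}. For $x<y$ and $m=(x+y)/2$, integration by parts gives
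\[ \tau(x,y)=\int_0^{(y-x)/2}t\,[f''(m+t)-f''(m-t)]\,dt\le\frac{(y-x)^2}{8}\,\omega(f). \]
Since $\ee[D^3;D>0]=\ee|D|^3/2$, we obtain \eqref{onesided}.
\end{proof}

In the next two lemmas $r=1$, so that $\cA f=(xf)'-xf$. For $0<c<1$ and real $x$, let
\[ g(x)=(1-c)\frac{e^x-1}{x}=(1-c)\int_0^1e^{sx}\,ds. \]
Then $\cA g=1-c$, while $\cA$ sends the function $c/x$ to the constant $-c$. Writing $x^+=\max\{x,0\}$, we also have
\begin{equation}\label{gbd}
g'\le g,\qquad 0<g^{(j)}(x)\le\frac{(1-c)e^{x^+}}{j+1}\quad(j\ge0).
\end{equation}
Both test functions are made by joining $g$ to $c/x$ with parabolic arcs. Both have a continuous, piecewise continuously differentiable derivative.

\begin{lemma}\label{upper}
Let $0<\theta\le1/2$, $z\ge0$, $\delta>0$, and suppose that $c=1-e^{-z}+\delta<1$. There is a function $f$ with $\cA f(x)\ge\ii[x\le z]-c$ for all $x\ge0$, and
\[ \norm f\le1,\qquad\norm{f'}\le\frac{1+2\theta}{4\delta},\qquad\omega(f)\le\frac{64}{243\,\theta\delta^2}. \]
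\end{lemma}

\begin{proof}
Put $\eta=\delta e^z$, $b=g(z)$ and $b'=g'(z)$. Since $(1-c)e^z=1-\eta$, we have $\delta\le\eta<1$ and
\begin{equation}\label{start}
zb=c-\eta,\qquad b+zb'=1-\eta,\qquad b'\le(1-\eta)/2.
\end{equation}
For a length $L>0$, to be chosen below, define
\begin{gather*}
y=z+L,\qquad v=L/y\in(0,1],\qquad M=1-\theta/2+\theta v,\\
m=\frac{b+\theta Lb'/2}{1+vM},\qquad \gamma=\frac{m(1+2\theta v)}{y}.
\end{gather*}
Let $f=g$ on $[0,z]$. Extend $f$ to $[z,y]$ by letting $f'$ interpolate linearly the values $b'$, $-\gamma$, $-m/y$ at the points $z$, $z+\theta L$, $y$. Then
\[ f(y)=b+\frac{\theta Lb'}2-\frac{L\gamma}2-\frac{(1-\theta)mv}2=m(1+vM)-mvM=m. \]

To choose $L$, put $\rho=1-(v+1/M)^{-1}$ and $\nu=2/(4+\theta)$. On $0<v\le1$ the function $v+1/M$ increases, because $\theta\le M^2$, and the function $1/v+M$ decreases. Evaluating at the endpoints gives
\begin{equation}\label{rho}
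\theta/2\le\rho\le\nu,\qquad \frac{v}{1+vM}\le\nu.
\end{equation}
Since $y/(1+vM)=z+L\rho$, we have
\[ ym-zb=LX,\qquad\text{where}\quad X=\rho\,(b+\theta Lb'/2)+\theta zb'/2. \]
The product $LX$ is continuous in $L$, and tends to $0$ as $L\to0$ and to $\infty$ as $L\to\infty$. Choose $L$ so that $LX=\eta$. Then $ym=c$ by \eqref{start}, so setting $f(x)=c/x$ for $x\ge y$ keeps $f$ and $f'$ continuous.

By \eqref{start} and \eqref{rho}, $X\ge\theta(b+zb')/2\ge\theta b'$. Hence $\theta Lb'\le\eta$. Using \eqref{start} and \eqref{rho} again,
\begin{equation}\label{three}
b+\theta Lb'/2\le1-\eta/2,\qquad X\le\nu(1-\eta/2),\qquad mv\le\nu(1-\eta/2).
\end{equation}

On the first arc $(z,z+\theta L)$ we have $f''=-(b'+\gamma)/(\theta L)$. On the second arc $(z+\theta L,y)$ we have $f''=2\theta m/((1-\theta)y^2)$, which lies in $[0,2m/y^2]$. Let $\phi(x)=xf(x)$, so that $\phi'''=3f''$ on each arc. On the second arc $\phi''$ increases and $\phi''(y-)\le0$, so $\phi'\ge\phi'(y)=0$ there. On the first arc $\phi'$ is concave and is nonnegative at both ends, since $\phi'(z)=1-\eta$. Thus $\phi$ increases on $[z,y]$ from $zb$ to $c$. It follows that $f\ge0$ and $\cA f=\phi'-\phi\ge-c$ on $[z,y]$. Since $\cA f=1-c$ on $[0,z]$ and $\cA f=-c$ on $[y,\infty)$, the inequality for $\cA f$ is proved.

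It remains to check the three bounds. As $f'<0$ from $z+\theta L$ on, we have $f\le b+\theta Lb'/2\le1$. Next, $\norm{f'}=\max\{b',\gamma\}$, where $\eta b'\le1/8$ and
\[ \eta\gamma=Xmv(1+2\theta v)\le\nu^2(1+2\theta)\le(1+2\theta)/4. \]
Finally, $0\le f''\le1/3$ on $[0,z)$ by \eqref{gbd}, and $0\le f''\le2m/y^2$ on $(y,\infty)$. So $\omega(f)\le\max\{1/3,\Omega\}$, where $\Omega=(b'+\gamma)/(\theta L)+2m/y^2$. By \eqref{start} and \eqref{three},
\[ \theta\eta^2\Omega=X\eta b'+X^2mv(1+4\theta v)\le\frac{\eta(1-\eta)}4+\frac{8(1+4\theta)}{(4+\theta)^3}\left(1-\frac\eta2\right)^3. \]
The coefficient of the last cube increases on $0<\theta\le1/2$ to the value $64/243>1/4$, and $\eta(1-\eta)+(1-\eta/2)^2\le1$. Hence $\theta\eta^2\Omega\le64/243$. Since $\delta\le\eta<1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lower}
Let $z,\delta>0$, and suppose that $c=1-e^{-z}-\delta>0$. There is a function $f$ with $\cA f(x)\le\ii[x\le z]-c$ for all $x\ge0$, and
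\[ \norm f\le1,\qquad\norm{f'}\le\max\left\{\frac1{4\delta},\frac12\right\},\qquad\omega(-f)\le\frac1{2\delta^2}. \]
\end{lemma}

\begin{proof}
For $x>0$ let $h(x)=g(x)-c/x=((1-c)e^x-1)/x$. Then $h(z)=\delta e^z/z$ and $h'=h+(1-h)/x$. Let $y$ be the smallest point of $[1,z]$ at which $h\ge1$, and let $y=z$ if there is no such point. Then $c+\delta\le\min\{1,z\}\le y\le z$ and $h(y)>0$. We claim that
\begin{equation}\label{hy}
h'(y)^2\le h(y)/\delta^2 .
\end{equation}
If such a point exists, then $y=1$ or $h(y)=1$, so $h'(y)=1\le h(y)$. If there is none and $z\ge1$, then $0<h'(z)\le1$ and $h(z)\ge\delta$. If $z<1$, then $h(z)\le e^z\le1/(1-z)$, so $0\le h'(z)\le1/z$ and $h'(z)^2/h(z)\le1/(z\delta)$. Since $\delta\le\min\{1,z\}$, each case gives \eqref{hy}.

Let $\ell$ be the tangent line to $c/x$ at $y$. On $(-\infty,y)$ consider the ratio $(\ell(x)-g(x))/(x-y)^2$. It tends to $-\infty$ as $x\to y$, and to $0$ through positive values as $x\to-\infty$. So it attains a positive maximum $s/2$ at some $x_0<y$. Put $Q(x)=\ell(x)-s(x-y)^2/2$ and $q=g-Q$. Then $q(x_0)=q'(x_0)=0$. On $[x_0,y]$ we have $q''\ge s+g''(x_0)$, and hence $q\ge0$ and $q'\ge0$. Therefore
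\[ h'(y)^2=q'(y)^2=\int_{x_0}^y2q'q''\ge2(s+g''(x_0))\,q(y)=2(s+g''(x_0))\,h(y), \]
and \eqref{hy} gives $s+g''(x_0)\le1/(2\delta^2)$.

Let $f$ be the restriction to $[0,\infty)$ of the function that equals $g$ up to $x_0$, $Q$ on $[x_0,y]$, and $c/x$ from $y$ on. Since $g''$ increases and $2c/y^3\le2c/(c+\delta)^3\le8/(27\delta^2)$,
\[ \omega(-f)\le\max\{s+g''(x_0),\,2c/y^3\}\le1/(2\delta^2). \]
For $x>0$ we have $Q\le\ell\le c/x$. So if $x_0>0$ then $h(x_0)\le0$, and in all cases $(1-c)e^{x_0^+}\le1$. By \eqref{gbd},
\[ -\frac1{4\delta}\le-\frac{c}{(c+\delta)^2}\le-\frac c{y^2}\le f'\le g'(x_0)\le\frac12 . \]
The concave function $Q$ is positive at $x_0$ and $y$, so $f\ge0$. For $0\le x\le\max\{x_0,c\}$ we have $f\le g\le(1-c)e^x\le1$, and for larger $x$ we have $f\le c/x\le1$.

It remains to show that $\cA Q\le1-c$ on $[x_0^+,y]$. The identity $\cA Q=1-c-xq'-(1-x)q$ proves this for $x\le x_1:=\max\{1,x_0\}$. Let $x_1<x\le y$. If $Q'(x)\le0$, then $\cA Q(x)\le0$. Otherwise $0<Q'\le g'(x_0)\le g(x_0)\le Q$ on $[x_0,x]$. In that case
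\[ (\cA Q)'(t)=-st+(2-t)Q'(t)-Q(t)\le0\qquad(x_1\le t\le x), \]
so $\cA Q(x)\le\cA Q(x_1)\le1-c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{param}]
Denote the asserted bound by $\delta+B$, and fix $z\ge0$. For $c=1-e^{-z}+\delta$ we have $\pp(W\le z)\le c+B$. This is trivial if $c\ge1$, and otherwise follows from Lemma \ref{upper} and \eqref{onesided}. For $c=1-e^{-z}-\delta$ we have $\pp(W\le z)\ge c-B$. This is trivial if $c\le0$, and otherwise follows from Lemma \ref{lower} and \eqref{onesided} applied to $-f$. Here we used that $(1+2\theta)/(4\delta)\ge1/2$ and $64/(243\theta)\ge1/2$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{main}]
Take any $\alpha>\eps_2^{1/2}$ and $\beta>(2\eps_3/9)^{1/3}$. It suffices to show that $d_K(W,Z)\le\eps_1+\alpha+\beta$, and we may assume that $\alpha+\beta<1$. Put $w=\beta/(\alpha+\beta)$ and apply Theorem \ref{param} with
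\[ \theta=\frac w2,\qquad\delta=\frac\alpha2+\frac{2\beta}3=\frac{(\alpha+\beta)(3+w)}6\le\theta+\frac12 . \]
This gives
\[ d_K(W,Z)\le\eps_1+\frac\alpha2+\frac{2\beta}3+\frac\alpha2\cdot\frac{3(1-w^2)}{3+w}+\frac\beta3\cdot\frac{16w}{(3+w)^2}. \]
Both fractions involving $w$ are at most one for $0\le w\le1$.
\end{proof}

We now allow any $r>0$ and work with the exact solution of the Stein equation. Let $p$ and $G$ be the density and distribution function of $Z$. Let $k(x)=xp(x)$, so that $k'(x)=(r-x)p(x)$. Write $\Delta(z)=\pp(W\le z)-G(z)$ and $d=d_K(W,Z)$. Since distribution functions are monotone, for every $z_0>0$,
\begin{equation}\label{cut}
d\le G(z_0)+\sup_{z\ge z_0}|\Delta(z)|.
\end{equation}
We need the Mills ratios
\[ M_1(x)=\frac{G(x)}{k(x)}=\int_0^1s^{r-1}e^{x(1-s)}ds,\quad M_2(x)=\frac{1-G(x)}{k(x)}=\int_1^\infty s^{r-1}e^{x(1-s)}ds. \]
As noted in \cite{BRSV}, both are convex, $M_1$ increases and $M_2$ decreases. For $z>0$ let $f_z=(1-G(z))M_1$ on $[0,z]$ and $f_z=G(z)M_2$ on $(z,\infty)$, and let $f_z'(z)$ be the left derivative. Since $\cA f=(kf)'/p$,
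\begin{equation}\label{stein}
\cA f_z(x)=\ii[x\le z]-G(z).
\end{equation}
The norm $\norm{f_z}=G(z)(1-G(z))/k(z)$ is bounded in $z$, and is at most one when $r=1$.

\begin{lemma}\label{exact}
For $x\ge0$, the values of $f_z'$ on $[x,\infty)$ lie in an interval of length $1/\max\{x,z\}$ that contains $0$. The variation measure $\mu=|df_z'|$ satisfies
\[ \int\mu(dt)\le\frac2z,\qquad\int t\,\mu(dt)\le2+\frac1r. \]
\end{lemma}

\begin{proof}
The function $f_z'$ is positive and increasing on $[0,z]$, and negative and increasing on $(z,\infty)$. By \eqref{stein} it drops by $1/z$ at $z$. This gives the mass bound, and the first assertion for $x\le z$. For $x>z$ use $|f_z'(x)|\le|f_x'(x+)|\le1/x$. Finally, integration by parts on each side of $z$ gives
\[ \int t\,\mu(dt)=[zf_z'(z)-f_z(z)+f_z(0)]+1+[f_z(z)-zf_z'(z+)]=2+f_z(0), \]
and $f_z(0)\le1/r$.
\end{proof}

\begin{lemma}\label{pointwise}
For all $z,\delta>0$,
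\begin{align*}
|\Delta(z)|&\le\norm{f_z}\eps_1+\ee\left[\frac{|W-T|+a^{-1}D^2\,\ii[D>\delta(1+W)]}{\max\{W,z\}}\right]\\
&\qquad+\frac\delta2\int(1+t)\big[k(\min\{t,r\})+rd+\eps_1\big]\,\mu(dt).
\end{align*}
\end{lemma}

\begin{proof}
Apply \eqref{id} to $f_z$. Lemma \ref{exact} gives $|f_z'(x)|\le1/\max\{x,z\}$, and $|\tau(x,y)|\le(y-x)/\max\{x,z\}$ for $x<y$. These bounds account for everything except the jumps with $0<D\le\delta(1+W)$. For those we use
\[ |\tau(x,y)|=\left|\int_{[x,y)}\Big(t-\frac{x+y}2\Big)\,df_z'(t)\right|\le\frac{y-x}2\,\mu([x,y)). \]
By Fubini's theorem their contribution is at most
\[ \frac\delta2\int(1+t)K(t)\,\mu(dt),\qquad\text{where}\quad K(t)=\frac{\ee[D;\,W\le t<W']}{a}. \]
Exchangeability gives $\ee[D;\,W\le t,\,W'\le t]=0$. So, with $u=\min\{t,r\}$,
\[ K(t)=\ee[r-W+R/a;\,W\le t]\le\ee[r-W;\,W\le u]+\eps_1\le k(u)+rd+\eps_1. \]
The last step holds because $(r-x)\ii[x\le u]$ decreases from $r$ to $0$ on $[0,\infty)$, and $\ee[r-Z;\,Z\le u]=k(u)$.
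\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Let $Y$ be the expectation in the theorem. We may assume that $\eps_1\le1/3$, so that $d+\eps_1\le4/3$. For $r=1$ we have $(1+t)k(\min\{t,1\})\le t$. So for $z\ge2\delta$, Lemmas \ref{exact} and \ref{pointwise} give
\[ |\Delta(z)|\le\eps_1+Y+\frac\delta2\left[3+(d+\eps_1)\Big(3+\frac2z\Big)\right]\le\eps_1+Y+\frac{7\delta}2+\frac{d+\eps_1}2. \]
Now use \eqref{cut} with $z_0=2\delta$ and $G(z_0)\le2\delta$, and solve for $d$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{gamma}]
Constants in this proof depend only on $r$. Put $\zeta=\min\{z,1\}$. Lemma \ref{exact} gives $\int(1+t)\,\mu(dt)\le C/\zeta$. We also have
\[ \int(1+t)\,k(\min\{t,r\})\,\mu(dt)\le C\zeta^{r-1}. \]
This is clear for $z\ge1$. For $z<1$, the interval $[0,z]$ contributes at most $Cz^r\cdot2/z$. On $(z,\infty)$ the measure $\mu$ has density $G(z)M_2''(t)$, where
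\[ M_2''(t)=\int_0^\infty s^2(1+s)^{r-1}e^{-ts}\,ds \]
is at most $Ct^{-r-2}$ for $t\le1$ and at most $Ct^{-3}$ for $t\ge1$. So $(z,\infty)$ contributes at most $Cz^r\int_z^\infty t^{-2}dt=Cz^{r-1}$. Lemma \ref{pointwise} now gives, for some $C_0\ge1$ and all $z,\delta>0$,
\begin{equation}\label{gam}
|\Delta(z)|\le C_0\eps_1+\frac{C_0}{\zeta}\left[\eps_2+\frac{\eps_3}\delta+\delta(\zeta^r+d+\eps_1)\right].
\end{equation}

We may assume that $d>4C_0\eps_1$. By \eqref{cut} there is a $z$ with $G(z)\ge d/4$ and $|\Delta(z)|\ge d/2$. For this $z$ we have $\eps_1\le d\le C\zeta^r$. Taking the infimum over $\delta$ in \eqref{gam} yields
\[ d\le C\left(\eps_2/\zeta+\sqrt{\eps_3\zeta^{r-2}}\right). \]
Recall that $(d/C)^{1/r}\le\zeta\le1$. If the first term is the larger, then $d^{1+1/r}\le C\eps_2$. If the second is the larger, then $d^{1+2/r}\le C\eps_3$ when $r\le2$, and $d^2\le C\eps_3$ when $r\ge2$.
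\end{proof}

\section{Optimality of the bounds}\label{sharp}

This section completes the proofs of Theorems \ref{main} and \ref{gamma}. All the examples are birth and death chains, with $\cF=\sigma(W)$.

Take points $0\le x_0<\dots<x_m$ with gaps $\ell_i=x_{i+1}-x_i$, probabilities $\pi_i>0$, and numbers $K_i\ge0$ with $K_{-1}=K_m=0$. For small $a$ there is an exchangeable pair with $\pp(W=x_i)=\pi_i$, with $\pp(W=x_i,W'=x_{i+1})=aK_i/\ell_i$, and with no jumps except between neighbors. On $\{W=x_i\}$ it satisfies
\begin{equation}\label{chain}
\frac Ra=\frac{K_i-K_{i-1}}{\pi_i}-(r-x_i),\qquad T=\frac{K_i\ell_i+K_{i-1}\ell_{i-1}}{2\pi_i},
\end{equation}
and we have $\eps_3=2\sum_iK_i\ell_i^2$.

Call $(d,\eps_1,\eps_2,\eps_3)$ \emph{attainable} if it is a limit of the quadruples of such pairs. A valid bound on $d$ that is continuous in the $\eps_j$ must hold for all attainable quadruples.

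\begin{lemma}\label{attain}
Let $0\le z\le y$, $\ell=y-z$ and $K\ge0$. Let $V$ have density $Ap$ on $(0,z)$, density $Bp$ on $(y,\infty)$, atoms $q_1$ at $z$ and $q_2$ at $y$, and no other mass. Then the following quadruple is attainable: $d=d_K(V,Z)$,
\begin{gather*}
\eps_1=|K-Ak(z)-q_1(r-z)|+|Bk(y)-K-q_2(r-y)|,\\
\eps_2=|zq_1-K\ell/2|+|yq_2-K\ell/2|,\qquad\eps_3=2K\ell^2.
\end{gather*}
\end{lemma}

\begin{proof}
As $G$ is uniformly continuous, $d_K(\cdot,Z)$ is continuous under weak convergence. The attainable set is closed, so we may assume that $0<z<y$ and $A,B,q_1,q_2>0$. Fix a large $H$ and a small $h$, and use the points $z-jh\ge1/H$ and $y+jh\le H$, for $j=0,1,2,\dots$. Give $z$ and $y$ the masses $q_1$ and $q_2$, and give the gap between them the value $K$. Use the masses $Ahp(x_i)$ and values $K_i=Ak(x_i)$ for the points and gaps to the left of $z$, and $Bhp(x_i)$ and $Bk(x_i)$ for those to the right of $y$. Then divide all masses and all $K_i$ by the total mass.

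Since $k=xp$ and $k'=(r-x)p$, formula \eqref{chain} shows that each interior point other than $z$ and $y$ contributes $O(h^2)$ to $\eps_1$ and $\eps_2$. Each gap of length $h$ contributes $O(h^2)$ to $\eps_3$. There are $O(1/h)$ such points and gaps. Before normalization, the two extreme points contribute $Ak(1/H)+Bk(H)+O(h)$ to $\eps_1$ and $O(h)$ to $\eps_2$, while $z$, $y$ and the gap between them contribute the stated quantities up to $O(h)$. Let $h\to0$ and then $H\to\infty$.
\end{proof}

\begin{proof}[Proof of optimality in Theorems \ref{main} and \ref{gamma}]
We apply Lemma \ref{attain} to each term in turn.

For the first term take $z=y=0$, $A=K=q_2=0$ and $B=1-q_1$. Then $d=q_1$, $\eps_1=rq_1$ and $\eps_2=\eps_3=0$. Letting $q_1\to0$ shows that the exponent is optimal, and for $r=1$ so is the constant.

For the second term take $z=A=K=q_1=0$ and $q_2=Bk(y)/(r-y)$, with $B$ fixed by the total mass, and let $y\to0$. This law is close to that of $\max\{Z,y\}$, which is used in \cite{BRSV} to test a smoothing inequality. We have $\eps_1=\eps_3=0$, $B\to1$ and $q_2\sim G(y)\sim y^r/\Gamma(r+1)$. Thus $d\ge G(y)$ and $\eps_2\sim yG(y)$. So the exponent $r/(r+1)$ is optimal, and for $r=1$ so is the constant.

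For the third term take $0<z<y\le r$ and
\begin{equation}\label{ex}
q_1=\frac{K\ell}{2z},\qquad q_2=\frac{K\ell}{2y},\qquad Bk(y)=K+q_2(r-y),
\end{equation}
with $K$ fixed by the total mass. Then $\eps_2=0$. If $\ell\le2z/r$ we may choose $Ak(z)=K-q_1(r-z)\ge0$, and then $\eps_1=0$ too. Always $d\ge q_1/2$, as $Z$ has no atoms. If $\ell=2z/r$ and $z\to0$, then $B\to1$, so $K$ and $q_1$ have order $z^r$ and $\eps_3$ has order $z^{r+2}$. If $y=r$ and $\ell\to0$, then $K\to k(r)$, so $q_1$ has order $\ell$ and $\eps_3$ has order $\ell^2$. Hence the exponent of $\eps_3$ can exceed neither $r/(r+2)$ nor $1/2$.

For the constant $2/9$, let $r=1$ and keep \eqref{ex}, but take $A=0$ and $z=wy$ with $0<w\le1/3$ fixed. Then $q_1\ge K$. As $y\to0$ we have $B\to1$ and
\[ K\sim\frac{2y}{3-w},\qquad\eps_1=q_1-K+O(y^2),\qquad\eps_3\sim\frac{4(1-w)^2y^3}{3-w}. \]
Since $d\ge q_1-z$, we get $d-\eps_1\ge K-wy-O(y^2)$, and so
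\begin{equation}\label{ratio}
\liminf_{y\to0}\frac{(d-\eps_1)^3}{\eps_3}\ge\frac{(1-w)(2-w)^3}{4(3-w)^2}.
\end{equation}
The right side tends to $2/9$ as $w\to0$.
\end{proof}

{\it Remarks:}
\begin{enumerate}
\item The constant $2/9$ is optimal when $\eps_1$ has its optimal coefficient one. If the other coefficients may be enlarged, then \eqref{ratio} with $w=1/3$, where $\eps_1=O(y^2)$, shows that it still cannot be replaced by anything below $125/1152$. We have not determined the best value in that setting.

\item The Bernoulli--Laplace example of \cite{CFR}, with $n=2m$, has $x_j=j(j+1)/m$ and $\pi_j=S_j-S_{j+1}$ for $0\le j\le m$, where $S_j=\binom{2m}{m-j}/\binom{2m}{m}$. Take $K_j=(j+1)^2S_{j+1}/m$. Since $S_{j+1}/S_j=(m-j)/(m+j+1)$, formula \eqref{chain} gives $R=0$ and $T=W+(1-W)/m$. Also $D\le2\sqrt{W/m}+2/m\le3(1+W)/\sqrt m$. Theorem \ref{weighted} with $\delta=3/\sqrt m$ now gives $d_K(W,Z)\le35/\sqrt m$, which is the sharp order found in \cite{CFR}. Here $\eps_3$ has order $m^{-1/2}$, so \eqref{old} gives only $m^{-1/6}$.
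\end{enumerate}

\section{The Kolmogorov distance for $|\Tr(U)|^2$}\label{rmt}

In this section $Z$ is exponential with mean one, and we prove the following theorem.

\begin{theorem}\label{trace}
Let $W=|\Tr(U)|^2$, with $U$ Haar distributed on $U(n,\mathbb{C})$. As $n\to\infty$, uniformly in $t\ge0$,
\[ \pp(W\le t)-\pp(Z\le t)=\frac{(-1)^ne^2}{\sqrt\pi\,n^{3/4}(n+1)!}\left[t^{1/4}e^{-t/2}\cos\Big(2\sqrt{nt}-\frac{3\pi}4\Big)+o(1)\right]. \]
Consequently
\[ d_K(W,Z)\sim\frac{e^{7/4}}{2^{1/4}\sqrt\pi}\cdot\frac1{n^{3/4}(n+1)!}. \]
\end{theorem}

The method is that of \cite{CJL}. The factor $e^2$ and a Laguerre polynomial already appear in Irfan's $L^1$ expansion of the density \cite{I}. The error stated there is $o(n^{-1/4}/(n+1)!)$, which is too large to detect the term we want, so we estimate the distribution function directly.

Put $N=n+1$ and $\Phi(s)=\ee\exp(2i\sqrt s\,\mathrm{Re}\Tr(U))$ for $s\ge0$. For a standard complex normal the corresponding function is $e^{-s}$. Let $J_j$ and $I_j$ be the Bessel and modified Bessel functions. Part 1 of the next lemma is the Geronimo--Case--Borodin--Okounkov formula \cite{BO} for the symbol $e^{2i\sqrt s\cos\theta}$. Parts 2 and 3 are the two tail estimates in Section 2.2 of \cite{CJL}, written with $|\zeta|=2\sqrt s$.

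\begin{lemma}\label{cited}
For $n\ge1$ and $s>0$ the following hold.
\begin{enumerate}
\item $\Phi(s)=e^{-s}\det(1-H^2)$, where $H=\big(J_{n+j+l-1}(2i\sqrt s)\big)_{j,l\ge1}$.
\item $|\Phi(s)|\le\sqrt2\exp\big(-n^2/(8.2+n^2/s)\big)$.
\item $|\Phi(s)|\le(n^2/(4s))^{n/4}$ if $s\ge n^2$.
\end{enumerate}
\end{lemma}

Lemma \ref{fourier} isolates the leading correction to $e^{-s}$.

\begin{lemma}\label{fourier}
Let $\Psi(s)=\Phi(s)-e^{-s}-(-1)^ne^2e^{-s}s^N/N!^2$. As $n\to\infty$,
\[ \int_0^\infty s^{-3/4}|\Psi(s)|\,ds=O\big(N^{-5/4}/N!\big). \]
\end{lemma}

\begin{proof}
Put $x=s/N$ and write $I_j=I_j(2\sqrt s)$. Suppose first that $s\le N^2/16$. The power series for $I_N$ reads
\[ I_N=\frac{s^{N/2}}{N!}\sum_{j\ge0}\frac{x^j}{j!}\prod_{l=1}^j\Big(1+\frac lN\Big)^{-1}, \]
and the product lies between $1-j(j+1)/(2N)$ and $1$. Therefore
\[ I_N^2=\frac{s^Ne^{2x}}{N!^2}\left(1+O\Big(\frac{1+x^2}N\Big)\right),\qquad I_N\le\frac{s^{N/2}e^x}{N!}\le\Big(\frac{e^{17/16}}4\Big)^N\le\Big(\frac34\Big)^N. \]
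The power series also gives $I_{j+1}^2\le(x/N)I_j^2$ for $j\ge N$, and $x/N\le1/16$. Since $J_j(2i\sqrt s)=i^jI_j$,
\[ \Tr(H^2)=\sum_{j\ge1}(-1)^{n+j}jI_{n+j}^2=(-1)^NI_N^2\,(1+O(x/N)). \]
The trace norm of $H^2$ is at most $S=\sum_{j\ge1}jI_{n+j}^2=O(I_N^2)$, and the Fredholm expansion gives $|\det(1-H^2)-1+\Tr(H^2)|\le e^S-1-S$. So by part 1 of Lemma \ref{cited},
\[ \Phi(s)-e^{-s}=(-1)^n\frac{e^{-s}s^N}{N!^2}\,e^{2x}\left(1+O\Big(\frac{1+x^2}N\Big)\right). \]
If $s>N^2/16$ and $N\ge32$, then $x\ge2$. It follows that for large $n$ and all $s>0$,
\begin{equation}\label{psi}
|\Psi(s)|\le C\,\frac{e^{-s}s^N}{N!^2}\,e^{3x}\Big(|x-1|+\frac1N\Big)+\big(|\Phi(s)|+e^{-s}\big)\,\ii[s>N^2/16].
\end{equation}

The function $s^{N-3/4}e^{-s(1-3/N)}$ is $O(N^{-3/4}N!)$ times a gamma density with mean $N+O(1)$ and variance $O(N)$. By the Cauchy--Schwarz inequality, the first term of \eqref{psi} contributes $O(N^{-5/4}/N!)$ to the integral. For $s>N^2/16$, part 2 of Lemma \ref{cited} gives $|\Phi(s)|\le\sqrt2e^{-n^2/25}$. For $s\ge n^2$ we take the geometric mean of this bound and part 3. The second term of \eqref{psi} then contributes $O(n^2e^{-n^2/50})$, which is negligible.
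\end{proof}

We also need two facts on Laguerre polynomials, which are formula (5.4.1) and Theorem 8.22.1 (Fej\'er's formula) in \cite{Sz}. For $\alpha=0,1$,
\begin{align}
n!\,t^{\alpha/2}e^{-t}L_n^{(\alpha)}(t)&=\int_0^\infty e^{-s}s^{n+\alpha/2}J_\alpha(2\sqrt{st})\,ds,\label{hankel}\\
L_n^{(\alpha)}(t)&=\frac{n^{\alpha/2-1/4}e^{t/2}}{\sqrt\pi\,t^{\alpha/2+1/4}}\left[\cos\Big(2\sqrt{nt}-\frac{\alpha\pi}2-\frac\pi4\Big)+o(1)\right],\label{fejer}
\end{align}
the second uniformly on compact subsets of $(0,\infty)$. Lemma \ref{laguerre} removes the restriction to compact sets, using Sonin's classical monotonicity argument.

\begin{lemma}\label{laguerre}
Let $u(t)=te^{-t}L_n^{(1)}(t)$. Uniformly in $t\ge0$,
\[ n^{-1/4}u(t)=\pi^{-1/2}t^{1/4}e^{-t/2}\cos(2\sqrt{nt}-3\pi/4)+o(1). \]
\end{lemma}

\begin{proof}
The differentiation formulas for Laguerre polynomials give $u'=Ne^{-t}L_N^{(0)}$ and $tu''+tu'+Nu=0$. Hence $E=u^2+t(u')^2/N$ satisfies $E'=(1-2t)(u')^2/N$. So for $0<t_1<1/2<t_2$ we have $u^2\le E(t_1)$ on $[0,t_1]$ and $u^2\le E(t_2)$ on $[t_2,\infty)$. By \eqref{fejer}, $\limsup_nn^{-1/2}E(t)\le t^{1/2}e^{-t}$ for each fixed $t>0$. Thus both $n^{-1/4}u$ and the cosine term are uniformly small outside $[t_1,t_2]$ for large $n$, once $t_1$ is small and $t_2$ is large. On $[t_1,t_2]$ we use \eqref{fejer}.
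\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
The law of $\Tr(U)$ is rotation invariant, and $\Phi$ is integrable for $n\ge5$ by part 3 of Lemma \ref{cited}. By Fourier inversion in polar coordinates, $W$ has density $\int_0^\infty J_0(2\sqrt{st})\Phi(s)\,ds$. The same formula holds for $Z$ with $e^{-s}$ in place of $\Phi(s)$. Integrating in $t$ gives
\[ \Delta(t):=\pp(W\le t)-\pp(Z\le t)=\int_0^\infty\sqrt{t/s}\,J_1(2\sqrt{st})\,(\Phi(s)-e^{-s})\,ds. \]
Since $|J_1(x)|\le Cx^{-1/2}$ for $x>0$, the kernel is bounded by $Ct^{1/4}s^{-3/4}$. Lemma \ref{fourier} and \eqref{hankel} now show that, uniformly in $t$,
\[ \Delta(t)=\frac{(-1)^ne^2}{N\cdot N!}\,u(t)+O\Big(\frac{t^{1/4}}{N^{5/4}N!}\Big). \]
For $t\le t_0:=n^{3/2}$ the error is $O(n^{-7/8}/N!)$, and Lemma \ref{laguerre} gives the first assertion in this range. In particular $\Delta(t_0)=o(n^{-3/4}/N!)$. For $t>t_0$,
\[ |\Delta(t)|\le\max\{\pp(W>t_0),e^{-t_0}\}\le|\Delta(t_0)|+e^{-t_0}=o(n^{-3/4}/N!), \]
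and $t^{1/4}e^{-t/2}$ tends to zero uniformly there. So the first assertion holds for all $t$.

The function $t^{1/4}e^{-t/2}$ has its maximum $(2e)^{-1/4}$ at $t=1/2$, and the cosine equals $\pm1$ at some point within $O(n^{-1/2})$ of $1/2$. This proves the second assertion.
\end{proof}

{\it Remarks:}
\begin{enumerate}
\item By Theorem \ref{trace} and Stirling's formula, the Coram--Diaconis bound $d_K(W,Z)\le cn^{-\delta n}$ holds for some $c$ and all $n$ if and only if $\delta<1$.

\item Theorem \ref{weighted} alone already improves the rate in \cite{FR}. For the heat kernel pair at time $t$ and $n\ge8$, Section 3 of \cite{FR} shows that with $a=2nt$ one has $R=O(t^2)$, $\ee|D|^3=O(t^{3/2})$ and
\[ W-T=n^{-1}\mathrm{Re}\big(\Tr(U^2)\overline{\Tr(U)}^{\,2}\big)+O(t). \]
Thus $|W-T|\le W|\Tr(U^2)|/n+O(t)$, and the weight in Theorem \ref{weighted} cancels the factor $W$. Let $t\to0$ and then $\delta\to0$. Since $\ee|\Tr(U^2)|^2=2$, we obtain $d_K(W,Z)\le2\sqrt2/n$.
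\end{enumerate}

\end{document}
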